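\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Fock}{\mathcal F}
\newcommand{\Num}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cost}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Gaussian rank and Gaussian fidelity]
{A quasi-polynomial relation between Gaussian rank and Gaussian fidelity
for fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a state of $n$ fermionic modes which is a superposition of $r$
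Gaussian states, with arbitrary coefficients, has fidelity at least
$\exp(-C\log^7(2rn))$ with a single Gaussian state. Hence upper bounds for the
Gaussian fidelity of any state give lower bounds for its Gaussian rank and
border rank. For states of exponentially small fidelity we also bound the
approximate rank. The hypothesis on the rank enters only through one
equivariant matrix with linear entries.
\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are complex, and Hermitian products are antilinear in the
first variable. The Fock space of $n$ fermionic modes is
$\Fock_n=\bigwedge\C^n$. It carries the creation operators $a_i^\dagger$, their
adjoints $a_i$, and the Majorana operators
$$c_{2i-1}=a_i+a_i^\dagger,\qquad c_{2i}=\sqrt{-1}\,(a_i^\dagger-a_i).$$
The compact group $\Spin(2n)$ acts unitarily on $\Fock_n$, and the even part
$S_n\subset\Fock_n$ is a half-spin representation. A vector of $S_n$ is
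\emph{Gaussian}, or a pure spinor, if it is a multiple of $U\cdot1$ for some
$U\in\Spin(2n)$. These vectors form the cone over the spinor variety. Odd
states are reduced to even ones by applying $c_1$, so we consider only $S_n$.

There are two standard measures of how far a unit vector $\psi\in S_n$ is from
being Gaussian. Its \emph{Gaussian rank} is the least $r$ such that $\psi$ is a
sum of $r$ Gaussian vectors. Its \emph{Gaussian fidelity} is
$$F(\psi)=\max\{|\ip g\psi|^2 : g\text{ Gaussian},\ \|g\|=1\}.$$
The rank governs the cost of simulating fermionic circuits by Gaussian
decompositions, and superpositions of few Gaussian states are used as trial
states for interacting fermions; see \cite{BG,CS,DK}.

The problem we consider is whether small rank forces large fidelity. If
$\psi=\sum g_i$, then $F(\psi)\ge(\sum\|g_i\|)^{-2}$. However, the summands can
be arbitrarily long and almost cancel, so this inequality says nothing in
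terms of $r$. Our main result is that such cancellations cost at most a
quasi-polynomial factor.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every unit vector $\psi\in S_n$ of
Gaussian rank at most $r$ satisfies
$$F(\psi)\ \ge\ \exp\bigl(-C\log^6(2rn)\,\log(2n)\bigr).$$
\end{theorem}

By continuity the bound holds on the whole $r$-secant variety of the spinor
variety, that is, for border rank. In particular, \emph{every} family of states
with $F\le\exp(-\omega(\log^7n))$ has superpolynomial Gaussian border rank.

When the fidelity is exponentially small, the conclusion survives
approximation in a strong sense.

\begin{theorem}\label{robust}
For every $\alpha>0$ there are $c>0$ and $n_0$ with the following property. Let
$n\ge n_0$ and let $v\in S_n$ be a unit vector with $F(v)\le e^{-\alpha n}$. Then
every unit vector $\psi\in S_n$ of Gaussian rank at most $r$ satisfies
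$$|\ip v\psi|\le r\exp(-c\,n^{1/6}).$$
\end{theorem}

The closest earlier work is that of Reardon-Smith \cite{RS}, who used
flattenings to prove exponential lower bounds for the Gaussian rank of
particular states. For those states his bounds are stronger than ours. The
theorems above assume no structure on the state, and we know of no earlier
bound of this kind for the Gaussian fidelity. The same question has been
studied for stabilizer states \cite{MT,KS}, and the bounds obtained in these
papers decay at least exponentially with $r$. For real tensors of rank two it
is solved in \cite{EU}.

The proof has two parts. The first rests on the principle that an equivariant
matrix, which depends linearly on $\psi$ and has small rank on the closed
orbit, has controlled rank on the secant varieties \cite{Ot,LO}. Our matrix is a
fermionic form of the shifted partial derivatives of \cite{Ka}. We claim no
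novelty for this step, for which see also \cite{RS}. We apply the matrix to
a random Gaussian projection of $\psi$, and deduce that $\psi\otimes\psi$ keeps
an inverse polynomial overlap with itself when the two copies are mixed by a
rotation. Exact invariance under these rotations characterizes Gaussian states
\cite{Br}; see also \cite{LB}.

The second part shows that, if $\psi$ has $N$ particles, such an overlap yields
a new vacuum relative to which a sizeable part of $\psi$ has at most $N/2$
particles. It uses an extremal argument in the spirit of correlation rounding
\cite{BRS}, and the device of bounding an odd operator by its anticommutator,
as in \cite{HO,Ch}.

Section 2 contains the first part and Section 3 the second. In Section 4 we
deduce the two theorems.

\section{The flattening and the rotation of two copies}

From now on the rank of a vector means its Gaussian rank. For
$A\subset\{1,\dots,2n\}$ let $c_A$ be the ordered product of the $c_a$ with
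$a\in A$. Define $a_I$ in the same way for $I\subset\{1,\dots,n\}$. Let
$\Num=\sum a_i^\dagger a_i$ be the number operator. For $U\in\Spin(2n)$ put
$\Num_U=U\Num U^{-1}$, and let $\Pi_U(x)$ be the spectral projector of $\Num_U$
for the eigenvalues $\le x$. We use three standard facts.

\begin{itemize}
\item[(G1)] The Gaussian cone is closed and stable under the complex spin
group. For $m\le n$, the inclusion $S_m\subset S_n$ and the orthogonal
projection $S_n\to S_m$ send Gaussian vectors to Gaussian vectors, possibly
zero. The projection is the limit of $\exp(-t\sum_{i>m}a_i^\dagger a_i)$ as
$t\to\infty$.
\item[(G2)] The even monomials of $\bigwedge\C^n$ are Gaussian. For
$|\zeta|=1$, the operator $\zeta^{\Num}$ is an element of $\Spin(2n)$ up to a
phase.
\item[(G3)] For a unit vector $\varphi\in S_n$ put
$$\beta(\varphi)=\sum_{i,j}\Bigl(|\ip\varphi{a_i^\dagger a_j\varphi}|^2
+|\ip\varphi{a_i^\dagger a_j^\dagger\varphi}|^2\Bigr).$$
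There is $U\in\Spin(2n)$ with
$\ip\varphi{\Num_U\varphi}\le 2\bigl(\ip\varphi{\Num\varphi}-\beta(\varphi)\bigr)+1$.
\end{itemize}

To see (G3), bring the skew-symmetric covariance matrix of $\varphi$ to normal
form by an element of $O(2n)$, with occupation numbers $\nu_j\in[0,\frac12]$.
The invariance of its Frobenius norm reads
$\sum\nu_j(1-\nu_j)=\ip\varphi{\Num\varphi}-\beta(\varphi)$. Passing to $SO(2n)$
changes at most one $\nu_j$ into $1-\nu_j$.

For $\chi\in S_m$ and $d\le m/2$, let $M_\chi$ be the matrix whose columns are
the $\binom{2m}d$ vectors $c_A\chi$ with $|A|=d$. It represents the Clifford
multiplication $\bigwedge^d\C^{2m}\to\Fock_m$ on $\chi$.

\begin{lemma}\label{flat}
If $\chi$ has rank at most $r$, then $\rk M_\chi\le r(d+1)\binom md$.
\end{lemma}

\begin{proof}
If $\chi=U\cdot 1$, each column lies in $U(\bigwedge^{\le d}\C^m)$, because
$U^{-1}c_AU$ is a product of $d$ linear combinations of the $c_a$. This space
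has dimension at most $(d+1)\binom md$. Finally, $M_\chi$ is linear in $\chi$.
\end{proof}

Identify $\Fock_n\otimes\Fock_n$ with $\Fock_{2n}$, and mark the operators of
the second copy with a prime. They anticommute with those of the first copy.
The rotation of the two copies is the unitary operator
$$B_\theta=\exp\Bigl(\theta\sum_i(a_i^\dagger a_i'-a_i'^\dagger a_i)\Bigr)
=\exp\Bigl(\frac\theta2\sum_ac_ac_a'\Bigr).$$
It commutes with the diagonal action of $\Spin(2n)$. Its eigenvalues are
$e^{\sqrt{-1}\lambda\theta}$, with $\lambda$ an integer and $|\lambda|\le n$. For
a unit vector $\varphi\in S_n$ put
$$f_\varphi(\theta)=\ip{\varphi\otimes\varphi}{B_\theta\,\varphi\otimes\varphi}.$$
Adding empty modes does not change $f_\varphi$.

Let $\sigma_A=\prod_{a\in A}c_ac_a'=c_A^\dagger c_A'$. Then
\begin{equation}\label{expand}
B_\theta=\sum_A\cos^{2n-|A|}(\theta/2)\,\sin^{|A|}(\theta/2)\,\sigma_A .
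\end{equation}
The expectation of $\sigma_A$ in $\varphi\otimes\varphi$ is
$|\ip\varphi{c_A\varphi}|^2$, which vanishes for odd $|A|$. So $f_\varphi$ is an
even function with $0\le f_\varphi\le1$. Being an average of the functions
$\cos\lambda\theta$, it satisfies $f_\varphi(\theta)\ge1-n^2\theta^2/2$.

\begin{lemma}\label{moments}
Let $0<\theta<\pi/2$ and $u=\tan\theta$. For $\varphi\in S_n$ put
$\tilde\varphi=(1+u^2)^{\Num/4}\varphi$. Then
$$\sum_{I,J}u^{|I|+|J|}\,|\ip\varphi{a_I^\dagger a_J\varphi}|^2
=\ip{\tilde\varphi\otimes\tilde\varphi}{B_\theta\,\tilde\varphi\otimes\tilde\varphi}
\le\|\tilde\varphi\|^4 .$$
For a unit vector $\varphi\in\bigwedge^N\C^n$ the sum equals
$(1+u^2)^Nf_\varphi(\theta)$.
\end{lemma}

\begin{proof}
The operator $B_\theta$ is the second quantization of a rotation, so it is the
normal ordering of
$$e^{(\cos\theta-1)(\Num+\Num')}\prod_i
(1+\sin\theta\;a_i^\dagger a_i')(1+\sin\theta\;a_ia_i'^\dagger),$$
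where all the letters are treated as anticommuting \cite{Be}. Each term of the
product is a monomial of the first copy times the adjoint monomial of the
second copy. Hence the expectation of $B_\theta$ is
$$\sum_{I,J}(\sin\theta)^{|I|+|J|}\,
|\ip{\tilde\varphi}{a_I^\dagger(\cos\theta)^{\Num}a_J\tilde\varphi}|^2 .$$
Since $\tilde\varphi=(\cos\theta)^{-\Num/2}\varphi$, the inner product here equals
$(\cos\theta)^{-(|I|+|J|)/2}\ip\varphi{a_I^\dagger a_J\varphi}$.
\end{proof}

Fix $m\le n$ and let $q\ge n$ be large. Let $P\colon S_q\to S_m$ be the
orthogonal projection. We denote by $\E_q$ the integral over $U\in\Spin(2q)$
for the Haar measure of total mass $4^{-m}\binom{2q}q$. We write $\oint$ for the
mean over $\theta\in[-\pi,\pi]$.

\begin{lemma}\label{twirl}
Let $\varphi\in S_n\subset S_q$ be a unit vector and $\chi=PU\varphi$. For every
$A\subset\{1,\dots,2m\}$ of even size,
$$\lim_{q\to\infty}\E_q|\ip\chi{c_A\chi}|^2
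=\oint f_\varphi(\theta)\cos^{2m-|A|}(\theta/2)\,\sin^{|A|}(\theta/2).$$
In particular $\frac1{9n}\le\lim_q\E_q\|\chi\|^4\le1$.
\end{lemma}

\begin{proof}
The operators $(c_a\pm\sqrt{-1}\,c_a')/2$ are creation and annihilation
operators for $2q$ modes. They identify the eigenspace $E_\lambda$ of the group
$B_\theta$ in $\Fock_q\otimes\Fock_q$ with the module
$\bigwedge^{q+\lambda}\C^{2q}$. Let $\Omega=(-1)^{\Num}$ be the parity of the
first copy. It commutes with $\Spin(2q)$, exchanges $E_\lambda$ and
$E_{-\lambda}$, and has trace zero. For $\lambda=0,4,8,\dots$ let $V_\lambda^q$ be
the subspace of $E_\lambda+E_{-\lambda}$ fixed by $\Omega$. These modules are
irreducible and pairwise non-isomorphic \cite[Theorem 19.2]{FH}, and
$$\dim V_0^q=\tfrac12\tbinom{2q}q,\qquad
\dim V_\lambda^q=\tbinom{2q}{q-\lambda}\quad(\lambda>0).$$
On $S_q\otimes S_q$ the operator $B_{\pi/2}$ exchanges the factors. Therefore
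$\varphi\otimes\varphi$ lies in the sum of the $V^q_\lambda$. Let $p_\lambda$ be
the squared norms of its components. They do not depend on $q$, since
$f_\varphi(\theta)=\sum p_\lambda\cos\lambda\theta$.

Let $\pi_\lambda^q$ be the projector on $V_\lambda^q$. By Schur's lemma, the mean
of the projector on $U\varphi\otimes U\varphi$ is
$\sum p_\lambda\pi^q_\lambda/\dim V_\lambda^q$. The subspace
$\Fock_m\otimes\Fock_m$ is stable under $B_\theta$ and $\Omega$, so
$\pi^q_\lambda$ compresses to $\pi^m_\lambda$. Thus $\E_q$ of the rank one operator
$(\chi\otimes\chi)(\chi\otimes\chi)^\dagger$ tends to
$$4^{-m}\Bigl(2p_0\pi_0^m+\sum_{\lambda>0}p_\lambda\pi_\lambda^m\Bigr)
=4^{-m}(1+\Omega)\oint f_\varphi(\theta)B_\theta ,$$
where now $B_\theta$ acts on $\Fock_m\otimes\Fock_m$. Multiply by $\sigma_A$ and
take the trace, using \eqref{expand}. We have $\tr(\Omega\sigma_{A'})=0$ for all
$A'$, $\tr\sigma_{A'}=0$ for $A'\ne\emptyset$, and $\sigma_A^2=1$. This gives the
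formula.

For the last assertion take $A=\emptyset$. The integrand lies in $[0,1]$, and
it is at least $3/8$ for $|\theta|\le1/n$.
\end{proof}

\begin{proposition}\label{overlap}
There is an absolute constant $C_0$ with the following property. Let
$v,\psi\in S_n$ be unit vectors, with $\psi$ of rank at most $r$ and
$|\ip v\psi|\ge\gamma>0$. Let $d\ge C_0\log(2rn/\gamma)$ and $200d\le m\le n$ be
integers. Then there is $\theta\in(0,\pi/2)$ such that
$$\frac d{25m}\le\tan^2\theta\le\frac{400d}m,\qquad f_v(\theta)\ge e^{-4d}.$$
\end{proposition}

\begin{proof}
Put $\chi=PUv$, $\chi'=PU\psi$ and $b=\binom{2m}d\ge2^d\binom md$. By (G1) and
Lemma \ref{flat}, the matrix $M_{\chi'}$ has rank at most
$\varrho=r(d+1)2^{-d}b$. H\"older's inequality for Schatten norms gives
$$b\,|\ip\chi{\chi'}|=|\tr M_\chi^\dagger M_{\chi'}|
\le\|M_\chi\|_4\,\varrho^{1/4}\|M_{\chi'}\|_2
=\|M_\chi\|_4\,\varrho^{1/4}\,b^{1/2}\|\chi'\|.$$
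Squaring, integrating and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{holder}
\bigl(\E_q|\ip\chi{\chi'}|^2\bigr)^2\le
\frac{\varrho}{b^2}\;\E_q\|\chi'\|^4\;\E_q\|M_\chi\|_4^4 .
\end{equation}

We bound the left side from below. Let $Z\ge0$ be the compression of
$U^{-1}PU$ to $S_n$, so that $\ip\chi{\chi'}=\ip v{Z\psi}$, and let
$\tau=\tr Z/\dim S_n$. The law of $Z$ is invariant under conjugation by
$\Spin(2n)$, which is irreducible on $S_n$. By Schur's lemma and Jensen's
inequality, $\E_q|\ip v{Z\psi}|^2\ge\gamma^2\E_q\tau^2$. The mean of
$\ip\varphi{Z\varphi}^2$ over the unit sphere of $S_n$ is
$$\frac{(\tr Z)^2+\tr Z^2}{\dim S_n\,(\dim S_n+1)}\le2\tau^2 .$$
Since $\ip\varphi{Z\varphi}=\|PU\varphi\|^2$, Lemma \ref{twirl} gives
$\liminf_q\E_q\tau^2\ge1/(18n)$.

Next, $\|M_\chi\|_4^4=\sum_{|A|=|A'|=d}|\ip\chi{c_{A\triangle A'}\chi}|^2$. Put
$t=|\tan(\theta/2)|$ and
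$$h(t)=\sum_{j=0}^d\binom dj\binom{2m-d}jt^{2j}
\le\sum_j\frac{(2mdt^2)^j}{j!^2}\le e^{2t\sqrt{2md}}.$$
By Lemma \ref{twirl}, $\E_q\|M_\chi\|_4^4$ tends to $b\oint f_v\,h(t)(1+t^2)^{-m}$.
So \eqref{holder} yields
\begin{equation}\label{integral}
\oint f_v(\theta)\,\frac{h(t)}{(1+t^2)^{m}}\ \ge\
\frac{\gamma^4\,2^d}{324\,n^2r(d+1)}\ \ge\ 2^{d/2}+2
\end{equation}
if $C_0$ is large enough.

For $t\le1$ the kernel $h(t)(1+t^2)^{-m}$ is at most
$\exp(2t\sqrt{2md}-mt^2/2)$. This is always at most $e^{4d}$. It is at most
$2^{d/2}$ if $t^2\le d/(100m)$, and at most $1$ if $t^2\ge50d/m$. For $t>1$ the
kernel is at most $h(1)2^{d-m}\le1$. As $0\le f_v\le1$, the range
$d/(100m)\le t^2\le50d/m$ contributes at least $1$ to \eqref{integral}. Hence it
contains a point where $f_v\ge e^{-4d}$, and we may take $\theta>0$. In this
range $t^2\le1/4$, so $4t^2\le\tan^2\theta\le8t^2$.
\end{proof}

\section{Lowering the number of particles}

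This section is devoted to the following statement.

\begin{proposition}\label{step}
For every $\varepsilon_0>0$ there is $C$ with the following property. Let $N$ be
even, and let $v\in\bigwedge^N\C^n$ and $\psi\in S_n$ be unit vectors, with $\psi$
of rank at most $r$ and $|\ip v\psi|\ge\gamma>0$. Put $\ell=\log(2rn/\gamma)$. If
$N\ge C\ell^6$, there is $U\in\Spin(2n)$ such that
$$\|\Pi_U(\varepsilon_0N)v\|\ge\exp(-C\ell^6).$$
\end{proposition}

We fix the parameters first. Let $\varepsilon\in(0,\frac1{10})$; it will be chosen
at the end in terms of $\varepsilon_0$. The constants in $O(\cdot)$ are absolute,
and those in $O_\varepsilon(\cdot)$ depend only on $\varepsilon$. Put
$$d=\lceil C_0\ell+\log(1/\varepsilon)\rceil+2,\qquad
m=\lfloor\varepsilon^2N/2500\rfloor .$$
For $C$ large, Proposition \ref{overlap} applies and gives an angle $\theta$.
With $u=\tan\theta$ and $k=u^2N$ we have
$$f_v(\theta)\ge e^{-4d},\qquad 100\,d/\varepsilon^2\le k=O_\varepsilon(\ell).$$
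Set
$$D=\lceil8k\rceil+2,\qquad R=(4n)^D,\qquad\delta=(\varepsilon/k)^3,\qquad
\kappa=\frac{\log(1+\delta)}{3\log R}.$$
Then $1/\kappa=O_\varepsilon(\ell^5)$. If $C$ is large in terms of $\varepsilon$, the
hypothesis $N\ge C\ell^6$ therefore gives
\begin{equation}\label{param}
k^2\le N,\qquad u^2\le\kappa/2,\qquad uD\le\sqrt\delta,\qquad
10d/\kappa+2\le\varepsilon N .
\end{equation}

We need the calculus of normally ordered symbols \cite{Be}. Let $\A$ be the
exterior algebra on $x_1,\dots,x_n,y_1,\dots,y_n$. We also call these generators
$\xi_1,\dots,\xi_{2n}$, and we write $\xi_A$ for the monomials. The linear map
$\Op$ moves all the $x$'s of a monomial to the left, with the sign of the
permutation, and then replaces $x_i$ by $a_i^\dagger$ and $y_i$ by $a_i$. Let $*$
be the antilinear involution which reverses products and exchanges $x_i$ and
$y_i$. Then $\Op(K^*)=\Op(K)^\dagger$. We give $\A$ the Hermitian product
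$$(K,K')=\sum_Au^{-|A|}\,\overline{K_A}\,K'_A ,$$
for which $*$ is an isometry. Let $\A_D$ be the subspace of degree at most $D$.

The adjoint of the left derivative $\partial_b$ is the multiplication by
$u\,\xi_b$. For iterated left or right derivatives of $K\in\A_D$ we have
\begin{equation}\label{deriv}
\sum_{|B|=j}\|\partial_BK\|^2\le\frac{(uD)^j}{j!}\,\|K\|^2 .
\end{equation}
Wick's theorem says that $\Op(K)\Op(K')$ is obtained by applying
$\exp(\sum_i\overleftarrow{\partial}_{y_i}\otimes\partial_{x_i})$ to $K\otimes K'$,
multiplying, and applying $\Op$. Inverting the exponential gives
\begin{equation}\label{wick}
\Op(KK')=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}
\Op\bigl(K\overleftarrow{\partial}_{y_I}\bigr)\Op\bigl(\partial_{x_I}K'\bigr),
\end{equation}
where the derivatives are applied in the same order to both factors.

For $\chi\in S_n$ let $W(\chi)$ be the functional $K\mapsto\ip\chi{\Op(K)\chi}$ on
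$\A_D$, so that
$$\|W(\chi)\|^2=\sum_{|A|\le D}u^{|A|}\,|\ip\chi{\Op(\xi_A)\chi}|^2 .$$
Define a second norm on $\Fock_n$ by
$$\cost\chi=\inf\Bigl\{\sum_w|t_w|\,e^{|w|}\ :\ \chi=\sum_wt_w\,wv\Bigr\},$$
where the sums are finite, $w$ runs over the words in the $a_i$ and
$a_i^\dagger$, and $|w|$ is the length of $w$. It is finite because these
operators act irreducibly. The vector $wv$ has norm at most $1$ and at most
$N+|w|$ particles. Hence, for $K\in\A_D$,
\begin{equation}\label{cost}
\|\chi\|\le\|e^{(\Num-N)_+}\chi\|\le\cost\chi,\qquad
\cost{\Op(K)\chi}\le R\,\|K\|\,\cost\chi .
\end{equation}
In particular $\cost v=1$.

\emph{Let $\varphi$ be a unit vector of $S_n$ which maximizes
$\|W(\varphi)\|^2\cost\varphi^{-\kappa}$.} Put $\Phi=\|W(\varphi)\|^2\ge1$ and
$Q=\cost\varphi\ge1$. Let $J\in\A_D$ represent $W(\varphi)$, that is,
$$(J,K)=\ip\varphi{\Op(K)\varphi}\qquad(K\in\A_D).$$
Then $J$ is even, $J^*=J$ and $\|J\|^2=\Phi$. Let $J_j$ be its part of degree
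$j$, and put $J'=\sum_{j\le D-2}J_j$.

\begin{lemma}\label{size}
We have $\log Q\le10d/\kappa$ and $\ip\varphi{\Num\varphi}\le(1+\varepsilon)N$.
Moreover
$$\|J-J'\|^2\le\varepsilon^2\Phi,\qquad
\sum_jj\,\|J_j\|^2\ge2(1-2\varepsilon)k\,\Phi .$$
\end{lemma}

\begin{proof}
Let $\chi\in S_n$ be a unit vector and $0<z\le2$. Lemma \ref{moments}, Jensen's
inequality and \eqref{cost} give
\begin{equation}\label{apriori}
\sum_A(zu)^{|A|}|\ip\chi{\Op(\xi_A)\chi}|^2\le\|e^{z^2u^2\Num/4}\chi\|^4
\le e^{z^2k}\,\cost\chi^{z^2u^2}.
\end{equation}
Taking $z=2$, we see that the terms with $|A|>D-2$ contribute at most
$$2^{-8k}e^{4k}\cost\chi^{4u^2}\le e^{-k}\cost\chi^{4u^2}$$
to the sum for $z=1$. By Lemma \ref{moments} and \eqref{param},
$$\Phi\,Q^{-\kappa}\ge\|W(v)\|^2\ge(1+u^2)^Ne^{-4d}-e^{-k}\ge e^{k-5d}.$$
On the other hand, \eqref{apriori} gives $\Phi\le e^kQ^{u^2}\le e^kQ^{\kappa/2}$.
Hence $Q^{u^2}\le Q^{\kappa/2}\le e^{5d}$, which is the first claim. By Jensen's
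inequality and \eqref{cost}, $\ip\varphi{\Num\varphi}\le N+\log Q$, which gives the
second. The third follows from $\|J-J'\|^2\le e^{-k+20d}$.

Finally, take $z^2=1-\varepsilon$ in \eqref{apriori}. We get
$$\sum_{j\le2(1-\varepsilon)k}\|J_j\|^2
\le(1-\varepsilon)^{-(1-\varepsilon)k}\,e^{(1-\varepsilon)k+5d}
\le e^{k-\varepsilon^2k/2+5d}\le\varepsilon\Phi ,$$
because $\Phi\ge e^{k-5d}$ and $\varepsilon^2k\ge100d$. The last claim follows.
\end{proof}

By homogeneity and the choice of $\kappa$, the maximality of $\varphi$ implies
\begin{equation}\label{max}
\|W(\chi)\|\le(1+\delta)\sqrt\Phi\,\|\chi\|^{2-\kappa/2}
\qquad\text{for all }\chi\in S_n\text{ with }\cost\chi\le R^6Q .
\end{equation}
We call $\chi\in S_n$ \emph{near} if $\|\chi\|=1$ and $\cost\chi\le R^3Q$. The
vector $\varphi$ itself is near.

\begin{lemma}\label{bounded}
Let $\chi,\chi'$ be near and let $K,K'\in\A_D$.
\begin{itemize}
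\item[(i)] If $K$ is even and $K^*=K$, then
$\|\Op(K)\chi\|\le(1+\delta)\sqrt\Phi\,\|K\|$.
\item[(ii)] If $K$ is even or odd, then $\|\Op(K)\chi\|\le2\sqrt\Phi\,\|K\|$.
\item[(iii)] If $K$ and $K'$ are even, then
$$\ip{\chi}{[\Op(K),\Op(K')]\chi'}=O\bigl(\sqrt\delta\,\Phi\|K\|\|K'\|\bigr).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $T=\Op(K)/(\sqrt\Phi\|K\|)$. We may assume $\|T\chi\|>1$. Then
$\eta=T\chi/\|T\chi\|$ has $\cost\eta\le R^4Q$ by \eqref{cost}, so \eqref{max}
applies to $\chi\pm\eta$. Therefore
\begin{align*}
4\|T\chi\|&=\ip{\chi+\eta}{T(\chi+\eta)}-\ip{\chi-\eta}{T(\chi-\eta)}\\
&\le(1+\delta)\bigl(\|\chi+\eta\|^{2-\kappa/2}+\|\chi-\eta\|^{2-\kappa/2}\bigr)
\le4(1+\delta).
\end{align*}
The last step uses concavity and $\|\chi+\eta\|^2+\|\chi-\eta\|^2=4$.

(ii) If $K$ is even, apply (i) to its Hermitian and anti-Hermitian parts. If
$K$ is odd, we use induction on its degree. We have
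\begin{equation}\label{anti}
\|\Op(K)\chi\|^2\le\ip\chi{(\Op(K^*)\Op(K)+\Op(K)\Op(K^*))\chi}.
\end{equation}
Since $K^*K+KK^*=0$, formula \eqref{wick} expresses this anticommutator through
the terms with $I\ne\emptyset$, in which both symbols have lower degree. Move the
left factor of each term to the other side of the Hermitian product. By
induction, Cauchy--Schwarz and \eqref{deriv}, the terms with $|I|=j$ contribute
at most
\begin{equation}\label{jterm}
8\,\frac{(uD)^j}{j!}\,\Phi\|K\|^2 .
\end{equation}
The sum over $j\ge1$ is less than $4\Phi\|K\|^2$.

(iii) Here $KK'-K'K=0$. So \eqref{wick} expresses the commutator through the
terms with $I\neq\emptyset$. They are estimated by (ii) in the same way, and
$uD\le\sqrt\delta$.
\end{proof}

The next lemma is the reason for choosing an extremal vector. It says that
even operators are almost constant on $\varphi$, compared with the bound in (ii).

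\begin{lemma}\label{cluster}
For every even $K\in\A_D$,
$$\|\Op(K)\varphi-(J,K)\varphi\|^2=O(\varepsilon/k)\,\Phi\|K\|^2 .$$
Moreover $\|\Op(J')\varphi-\Phi\varphi\|=O(\varepsilon\Phi)$.
\end{lemma}

\begin{proof}
Put $H=\Op(J)/\Phi$. Then $\ip\varphi{H\varphi}=1$, and $\|H\varphi\|\le1+\delta$ by
Lemma \ref{bounded}(i). Hence
\begin{equation}\label{eigen}
\|H\varphi-\varphi\|\le\sqrt{3\delta}.
\end{equation}
The second assertion follows from \eqref{eigen}, Lemma \ref{size} and Lemma
\ref{bounded}(ii).

For the first we may assume $K^*=K$ and $\|K\|=1$. Put $T=\Op(K)/\sqrt\Phi$ and
write $T\varphi=o\varphi+s\chi$, where $\chi\perp\varphi$ is a unit vector,
$|o|\le1$ and $0\le s\le2$. We must show $s^2=O(\varepsilon/k)$, so we may assume
$s\ge1/R$. Then $\chi$ is near, by \eqref{cost}. Using \eqref{eigen} and Lemma
\ref{bounded}, we find
\begin{align*}
s\ip\chi{H\chi}&=\ip\chi{HT\varphi}-o\ip\chi{H\varphi}
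=\ip{T\chi}{H\varphi}+O(\sqrt\delta)\\
&=\ip{T\chi}\varphi+O(\sqrt\delta)=s+O(\sqrt\delta).
\end{align*}

Consider the unit vectors $\varphi_\pm=(\varphi\pm\chi)/\sqrt2$. We have
$W(\varphi_\pm)=W_0\pm W_1$, where $W_0=\frac12(W(\varphi)+W(\chi))$ and $W_1$ is
the cross term. Evaluating $W_0$ on $J$ and $W_1$ on $K$ gives
$$\|W_0\|^2\ge\Phi\bigl(1-O(\sqrt\delta/s)\bigr),\qquad\|W_1\|^2\ge\Phi s^2 .$$
By the parallelogram law and \eqref{max},
$\|W_0\|^2+\|W_1\|^2\le(1+\delta)^2\Phi$. Therefore $s^3=O(\sqrt\delta)$, that is,
$s^2=O(\varepsilon/k)$.
\end{proof}

\begin{lemma}\label{pure}
We have $\beta(\varphi)\ge(1-O(\varepsilon))N$.
\end{lemma}

\begin{proof}
Put $K_i=\partial_{x_i}J$. We estimate $X=\sum_i\|\Op(K_i)\varphi\|^2$ from both
sides.

The operator $\sum x_i\partial_{x_i}$ counts the degree in $x$, and $J^*=J$. Since
$\Op(x_iK_i)=a_i^\dagger\Op(K_i)$, we get
$$\tfrac12\sum_jj\|J_j\|^2=\sum_i(J,x_iK_i)=\sum_i\ip{a_i\varphi}{\Op(K_i)\varphi}
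\le\sqrt{\ip\varphi{\Num\varphi}\,X}.$$
As $k^2/N=u^4N$, Lemma \ref{size} gives
\begin{equation}\label{lower}
X\ge(1-5\varepsilon)\,u^4N\,\Phi^2 .
\end{equation}

For the upper bound apply \eqref{anti} and \eqref{wick} to the odd symbols $K_i$.
The terms with $|I|=1$ add up to
$$\sum_{i,j}\Bigl(\|\Op(\partial_{x_j}K_i)\varphi\|^2
+\|\Op(\partial_{y_j}K_i)^\dagger\varphi\|^2\Bigr).$$
By Lemma \ref{cluster} and \eqref{deriv}, this equals
$$\sum_{i,b}|(J,\partial_bK_i)|^2+O(\varepsilon/k)\,u^2D^2\Phi^2 .$$
By \eqref{jterm} and \eqref{deriv}, the terms with $|I|\ge2$ contribute
$O(u^3D^3\Phi^2)$. We have $uD\le\varepsilon/k$ and $u^2D^2/k=O(u^4N)$. Also
$(J,\partial_b\partial_{x_i}J)=u^2(x_i\xi_bJ',J)$. Hence
\begin{equation}\label{upper}
X\le u^4Y^2+O(\varepsilon)\,u^4N\Phi^2,\qquad\text{where}\quad
Y^2=\sum_{i,b}|\ip\varphi{\Op(x_i\xi_bJ')\varphi}|^2 .
\end{equation}

Choose $t_{ib}$ with $\sum|t_{ib}|^2=1$ such that
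$Y=\ip\varphi{\Op(GJ')\varphi}$ for $G=\sum t_{ib}x_i\xi_b$. By \eqref{wick},
$$Y=\ip{\Op(G)^\dagger\varphi}{\Op(J')\varphi}
-\sum_j\ip{\Op(G\overleftarrow\partial_{y_j})^\dagger\varphi}
{\Op(\partial_{x_j}J')\varphi}.$$
The operators $\Op(G\overleftarrow\partial_{y_j})$ are combinations of the
$a_i^\dagger$, and their squared norms have sum at most $1$. By Lemma
\ref{bounded}(ii) and \eqref{deriv}, the sum over $j$ has modulus at most
$2\sqrt{uD}\,\Phi\le\varepsilon\sqrt N\,\Phi$.

Next, $\Op(G)=\sum_ia_i^\dagger L_i$, where $L_i=\sum_bt_{ib}\Op(\xi_b)$ and
$\sum\|L_i\|^2\le2$. So
$\|\Op(G)^\dagger\varphi\|\le\sum\|L_i\|\|a_i\varphi\|=O(\sqrt N)$. By the second
part of Lemma \ref{cluster},
$$Y\le\Phi\,|\ip\varphi{\Op(G)\varphi}|+O(\varepsilon\sqrt N\,\Phi)
\le\Phi\bigl(\sqrt{\beta(\varphi)}+O(\varepsilon\sqrt N)\bigr).$$
On the other hand, \eqref{lower} and \eqref{upper} give
$Y^2\ge(1-O(\varepsilon))N\Phi^2$. The lemma follows.
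\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By (G3) and Lemmas \ref{size} and \ref{pure}, there are $U\in\Spin(2n)$ and an
absolute constant $C_1\ge1$ with $\ip\varphi{\Num_U\varphi}\le C_1\varepsilon N$. Put
$\rho=2C_1\varepsilon N$. Markov's inequality gives
$\|\Pi_U(\rho)\varphi\|\ge\frac12$.

A word $w$ changes $\Num_U$ by at most $|w|$. Thus
$\|\Pi_U(\rho)wv\|\le\|\Pi_U(2\rho)v\|$ if $|w|\le\rho$, and
$\|\Pi_U(\rho)wv\|\le e^{|w|-\rho}$ otherwise. By the definition of $Q$,
$$\tfrac12\le Q\bigl(\|\Pi_U(2\rho)v\|+e^{-\rho}\bigr).$$
By Lemma \ref{size} and \eqref{param}, $Qe^{-\rho}\le\frac14$. Hence
$\|\Pi_U(2\rho)v\|\ge1/(4Q)$, where $\log Q\le10d/\kappa=O_\varepsilon(\ell^6)$. It
remains to choose $\varepsilon\le\varepsilon_0/(4C_1)$.
\end{proof}

\section{The bounds for the fidelity}

By (G2), the even part of the image of $\Pi_U(x)$ has an orthonormal basis of
Gaussian vectors. So every unit vector $\psi\in S_n$ satisfies
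\begin{equation}\label{count}
F(\psi)\ge\|\Pi_U(x)\psi\|^2\Big/\sum_{j\le x}\binom nj .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For real $x\ge0$ put $\mu(x)=\max_U\|\Pi_U(x)\psi\|$. Then $\mu(n)=1$. Let $C$ be
the constant of Proposition \ref{step} for $\varepsilon_0=\frac12$, and put
$\ell=\log(2rn(n+1))$. We claim that
\begin{equation}\label{halve}
\mu(x/2)\ge\frac{e^{-C\ell^6}}{n+1}\,\mu(x)\qquad\text{for }x\ge2C\ell^6 .
\end{equation}

After moving $\psi$ by $\Spin(2n)$, we may assume that $\mu(x)$ is attained at
$U=1$. For some even $N\le x$, the component $\psi_N$ of $\psi$ in
$\bigwedge^N\C^n$ has norm at least $\mu(x)/(n+1)$. If $N\le x/2$ the claim is
clear, so let $N>x/2$. We have
$$\psi_N=\frac1{n+1}\sum_{\zeta^{n+1}=1}\zeta^{-N}\zeta^{\Num}\psi .$$
By (G2) this has two consequences: $\psi_N$ has rank at most $r(n+1)$, and
$\|\Pi_U(x/2)\psi_N\|\le\mu(x/2)$ for every $U$. Apply Proposition \ref{step} with
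both vectors equal to $\psi_N/\|\psi_N\|$ and with $\gamma=1$. It gives $U$ with
$\|\Pi_U(x/2)\psi_N\|\ge e^{-C\ell^6}\|\psi_N\|$, and \eqref{halve} follows.

Start from $x=n$ and apply \eqref{halve} until $x<2C\ell^6$. This takes
$O(\log 2n)$ steps, so at the end $\mu(x)\ge\exp(-O(\ell^6\log2n))$. The
denominator in \eqref{count} is at most $(n+1)^x$. Since $\ell\le2\log(2rn)$, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Choose $\varepsilon_0>0$ such that
$\sum_{j\le\varepsilon_0n}\binom nj\le e^{\alpha n/2}$ for all $n$, and let $C$ be
the corresponding constant of Proposition \ref{step}. Suppose that
$\gamma=|\ip v\psi|>0$ and put $\ell=\log(2rn(n+1)/\gamma)$.

For some even $N$, the component $v_N$ of $v$ in $\bigwedge^N\C^n$ satisfies
$$\|v_N\|\ge|\ip{v_N}\psi|\ge\gamma/(n+1)\ge e^{-\ell}.$$
Suppose that $C\ell^6\le\varepsilon_0n$. Then there is $U$ with
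$$\|\Pi_U(\varepsilon_0n)v_N\|\ge e^{-C\ell^6}\|v_N\| .$$
This is clear if $N\le\varepsilon_0n$. Otherwise it follows from Proposition
\ref{step}, applied to $v_N/\|v_N\|$ and $\psi$. As in the previous proof, $v_N$ is
an average of translates of $v$, up to phases. So
$\|\Pi_{U'}(\varepsilon_0n)v\|\ge e^{-C\ell^6-\ell}$ for some $U'$, and \eqref{count}
gives
$$e^{-\alpha n}\ge F(v)\ge\exp\bigl(-2C\ell^6-2\ell-\alpha n/2\bigr).$$
Thus, whether or not $C\ell^6\le\varepsilon_0n$, we have $\ell\ge2c\,n^{1/6}$ for a
constant $c>0$ depending only on $\alpha$. This means that
$\gamma\le2rn(n+1)\exp(-2c\,n^{1/6})$, which gives the statement for large $n$.
\end{proof}

\begin{remark}
We have not tried to optimize the exponent $6$. Theorem \ref{robust} uses
Proposition \ref{step} only once, because the part of $v$ selected there need
not correlate with a vector of small rank any more. For this reason we do not
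obtain the quasi-polynomial bound of Theorem \ref{main} for the approximate
rank.
\end{remark}

\end{document}
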